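\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title{Uniform syndeticity in polynomial multiple recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a uniform syndeticity theorem for polynomial multiple recurrence in nilpotent groups of arbitrary, possibly infinite, rank. For all $c,s,d\geq 1$ and $\varepsilon>0$ there are $\delta>0$ and $q,K\geq 1$ with the following property. Let $\Gamma$ and $N$ be nilpotent groups of class at most $c$, and let $N$ act on a probability space $(X,\mu)$. Let $P_1,\ldots,P_d\colon\Gamma\to N$ be polynomial maps of degree at most $s$ with $P_i(1)=1$, and let $\mu(E)\geq\varepsilon$. Then $K$ translates of
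\[
\{\gamma\in\Gamma\colon \mu(E\cap P_1(\gamma)E\cap\cdots\cap P_d(\gamma)E)\geq\delta\}
\]
cover the subgroup of $\Gamma$ generated by the $q$-th powers. The supremum of the admissible $\delta$ is the same as for $\Gamma=\Z$.

It follows that the polynomial Szemer\'edi theorem, with syndetic returns, holds for every nilpotent group that has no infinite elementary abelian quotient. We also show that the polynomial Khintchine theorem holds for an abelian group $H$ if and only if $H/pH$ is finite for every prime $p$. This determines the exact range of validity of a prediction of Bergelson and McCutcheon that was recently disproved by Zelada. A further version covers vector spaces of any dimension over all sufficiently large fields.
\end{abstract}

\maketitle

\section{Introduction}

A subset $S$ of a group $\Gamma$ is \emph{$K$-syndetic} if $\Gamma$ is a union of $K$ left translates of $S$. It is \emph{syndetic} if this holds for some $K$. A multiple recurrence theorem can be uniform in two respects: the measure of the intersection may be bounded below, and the number $K$ may be bounded above, independently of the system and of the acting group. For linear iterates, Jamneshan and Pan obtained both kinds of uniformity.

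\begin{theorem}[Jamneshan--Pan \cite{JP}]\label{thm-JP}
Given $d,l\geq1$ and $\varepsilon>0$, one can find $\delta>0$ and $K\geq1$ such that
\[
\{\gamma\in\Gamma\colon \mu(E\cap (T_1^\gamma)^{-1}E\cap (T_1^\gamma T_2^\gamma)^{-1}E\cap\cdots\cap(T_1^\gamma\cdots T_d^\gamma)^{-1}E)\geq\delta\}
\]
is $K$-syndetic whenever $\Gamma$ is solvable of derived length $l$, the $T_i$ are commuting measure-preserving $\Gamma$-actions on $(X,\mu)$, and $\mu(E)\geq\varepsilon$.
\end{theorem}

In this paper we ask what survives when the iterates are polynomial, when the actions do not commute, or when the nested products $T_1^\gamma\cdots T_i^\gamma$ are replaced by the individual $T_i^\gamma$. The last possibility is raised for nilpotent groups in a remark in \cite{JP}.

For a fixed number of variables much is known. Recurrence is due to Bergelson and Leibman \cite{BL} in the abelian case and to Leibman \cite{Lei98} in the nilpotent case. Syndeticity follows from the IP theorems of Bergelson and McCutcheon \cite{BM} and of Zorin-Kranich \cite{ZK14}. Uniformity in the system was studied in \cite{BHMP}, and finite-dimensional vector spaces over countable fields are treated in \cite{BLM}. All these results have a finite generation hypothesis.

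Bounds that do not depend on the group require one to drop this hypothesis, and then a new phenomenon appears. A conjecture in \cite{BM} predicted that, for every polynomial map $P$ between countable abelian groups with $P(0)=0$, the set of $h$ with $\mu(E\cap T^{P(h)}E)>\mu(E)^2-\eta$ is syndetic. Zelada \cite{Zel} recently disproved this for $\bigoplus_{\mathbb N}\F_2$. Our main theorem shows that such failures are confined to a quotient of bounded exponent, for any number of polynomials and any nilpotency class.

Polynomial maps between groups are defined in Section \ref{sec-poly}. We fix integers $c,s,d\geq 1$ and $0<\varepsilon\leq1$.

\begin{definition}\label{def-system}
A \emph{system over a group $\Gamma$} consists of
\begin{itemize}
\item a measure-preserving action of a nilpotent group $N$ of class at most $c$ on a probability space $(X,\mu)$;
\item a measurable set $E$ with $\mu(E)\geq\varepsilon$;
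\item polynomial maps $P_1,\ldots,P_d\colon\Gamma\to N$ of degree at most $s$ with $P_i(1)=1$.
\end{itemize}
Its \emph{correlation function} is
\[
C(\gamma)=\mu(E\cap P_1(\gamma)E\cap\cdots\cap P_d(\gamma)E).
\]
The \emph{one-variable threshold} $\beta=\beta(c,s,d,\varepsilon)$ is the infimum of $\sup_{n\geq1}C(n)$ over all systems over $\Z$.
\end{definition}

We write $\Gamma^{[q]}$ for the subgroup of $\Gamma$ generated by all $q$-th powers.

\begin{theorem}\label{thm-main}
The threshold $\beta$ is positive. For every $\delta<\beta$ there are $q,K\geq1$, depending only on $c,s,d,\varepsilon,\delta$, such that for every nilpotent group $\Gamma$ of class at most $c$ and every system over $\Gamma$, the subgroup $\Gamma^{[q]}$ is covered by $K$ left translates of
\[
\{\gamma\in\Gamma\colon C(\gamma)\geq\delta\}.
\]
\end{theorem}

\begin{remark}
The range of $\delta$ is optimal. If $\delta>\beta$, there is a system over $\Z$ for which $\{C\geq\delta\}$ contains no positive integer, so finitely many translates never cover $q\Z$. Theorem \ref{thm-khintchine} below shows that, in this range of $\delta$, one cannot in general replace $\Gamma^{[q]}$ by $\Gamma$.
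\end{remark}

\begin{corollary}\label{cor-synd}
In the setting of Theorem \ref{thm-main}, suppose that $\Gamma/\Gamma^{[q]}[\Gamma,\Gamma]$ has order at most $r$. Then $\{C\geq\delta\}$ is $K'$-syndetic, where $K'$ depends only on $c,s,d,\varepsilon,\delta,r$. In particular, $\{C\geq\delta\}$ is syndetic whenever $\Gamma$ has no infinite elementary abelian quotient.
\end{corollary}

One may take $r=1$ for all divisible nilpotent groups and for all finite nilpotent groups of order coprime to $q$, whatever the number of generators. Infinitely generated examples to which the last assertion applies include $\Q^{\mathbb N}$, the $p$-adic integers, and $\bigoplus_p\F_p^{n_p}$ for any finite dimensions $n_p$.

\begin{remark}\label{rem-naive}
Let $T_1,\ldots,T_d$ be measure-preserving $\Gamma$-actions that together generate a nilpotent group of class at most $c$. They need not commute. By Lemma \ref{lem-word}, the maps $\gamma\mapsto T_i^{\gamma^{-1}}$ have degree at most $c$. Corollary \ref{cor-synd} therefore applies to
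\[
\mu(E\cap T_1^{\gamma^{-1}}E\cap\cdots\cap T_d^{\gamma^{-1}}E),
\]
which is the non-nested formulation mentioned above.
\end{remark}

For single recurrence in abelian groups we obtain a complete answer.

\begin{theorem}\label{thm-khintchine}
For a class $\mathfrak H$ of abelian groups the following are equivalent.
\begin{itemize}
\item[(i)] For every prime $p$ we have $\sup_{H\in\mathfrak H}|H/pH|<\infty$.
\item[(ii)] For all $s\geq1$ and $\eta>0$ there is $K\geq1$ such that
\[
\{h\in H\colon\mu(E\cap T^{P(h)}E)>\mu(E)^2-\eta\}
\]
is $K$-syndetic for every $H\in\mathfrak H$, every measure-preserving action $T$ of an abelian group $W$, every measurable set $E$, and every polynomial map $P\colon H\to W$ of degree at most $s$ with $P(0)=0$.
\end{itemize}
Moreover, if $H/pH$ is infinite for some prime $p$, then for a suitable quadratic map $P$ and suitable $T,E,\eta$, the set in \textup{(ii)} is not syndetic.
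\end{theorem}

In a group of small exponent, Theorem \ref{thm-main} gives no information. There the integers can be replaced by the scalars of a large field, of any characteristic. Let $V,W$ be vector spaces over a field $F$. We call $P\colon V\to W$ an \emph{$F$-polynomial of degree at most $s$} if
\[
P(v)=\sum_{j=1}^sM_j(v,\ldots,v)
\]
with $F$-multilinear maps $M_j\colon V^j\to W$. In finite dimension these are the usual polynomial maps without constant term.

\begin{theorem}\label{thm-fields}
For all $s,d\geq1$ and $\varepsilon>0$ there are $q_0,K\geq1$ and $\delta>0$ such that the following holds. Let $F$ be a finite or infinite field with $|F|\geq q_0$, and let $V,W$ be $F$-vector spaces of arbitrary dimension. Let $P_1,\ldots,P_d\colon V\to W$ be $F$-polynomials of degree at most $s$. Then for every measure-preserving action $T$ of $W$ and every $E$ with $\mu(E)\geq\varepsilon$, the set
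\[
\{v\in V\colon\mu(E\cap T^{P_1(v)}E\cap\cdots\cap T^{P_d(v)}E)\geq\delta\}
\]
is $K$-syndetic.
\end{theorem}

As in \cite{JP}, the uniform statements are deduced from a qualitative theorem by taking ultraproducts. An ultraproduct of groups of unbounded rank is not finitely generated, so the known recurrence theorems do not apply to it. We pass instead to its divisible part, where we prove the following.

\begin{theorem}\label{thm-key}
Let $C$ be the correlation function of a system over a nilpotent group $\Lambda$, and let $(\Phi_\kappa)$ be a left F\o lner net for $\Lambda$. Put
\[
M(C)=\lim_\kappa\frac1{|\Phi_\kappa|}\sum_{\gamma\in\Phi_\kappa}C(\gamma).
\]
\begin{itemize}
\item[(i)] If $\Lambda$ is divisible, then $M(C)\geq\beta$.
\item[(ii)] If $\Lambda$ and $N$ are vector spaces over an infinite field $F$ and the $P_i$ are $F$-polynomials, then $M(C)>0$.
\end{itemize}
\end{theorem}

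The existence of the limit, and its independence of the F\o lner net, is a theorem of Zorin-Kranich \cite{ZK16} based on the method of Walsh \cite{Wal}. The new point is the lower bound. We obtain it by averaging a one-variable theorem over the cyclic subgroups of $\Lambda$. Averaging over dilates goes back to Varnavides \cite{Var}, and F\o lner sequences in fields that are also dilation invariant were used by Bergelson and Moreira \cite{BMo}. In a non-abelian group the power maps are not homomorphisms, so we construct a mean whose images under all power maps are translation invariant.

\subsection{Combinatorial applications}

The first application concerns grids in finite groups. These contain corners, cubes and progressions of every dimension.

\begin{corollary}\label{cor-finite}
For all $c,d,k\geq1$ and $\varepsilon>0$ there are $q,K\geq1$ and $\delta>0$ such that the following holds. Let $G$ be a finite nilpotent group of class at most $c$ whose order is coprime to $q$, and let $E\subset G^d$ satisfy $|E|\geq\varepsilon|G|^d$. Then the set of $g\in G$ for which at least $\delta|G|^d$ points $(x_1,\ldots,x_d)$ satisfy
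\[
(g^{n_1}x_1,\ldots,g^{n_d}x_d)\in E\quad\text{for all }0\leq n_1,\ldots,n_d\leq k
\]
is $K$-syndetic.
\end{corollary}

\begin{proof}
Let $N=G^d$ act on itself by left multiplication. The $(k+1)^d$ maps $g\mapsto(g^{-n_1},\ldots,g^{-n_d})$ have degree at most $c$ by Lemma \ref{lem-word}. Since $G^{[q]}=G$, Theorem \ref{thm-main} applies.
\end{proof}

The second is a polynomial Szemer\'edi theorem for a large class of non-Noetherian rings, such as $F[t_1,t_2,\ldots]$ with $F$ infinite.

\begin{corollary}
Let $A$ be an associative algebra over an infinite field, and let $p_1,\ldots,p_d\in A[y]$ have degree at most $s$ and zero constant term. If $E\subset A$ has upper Banach density at least $\varepsilon$, then the set of $y\in A$ for which
\[
\{x\colon x,\ x+p_1(y),\ \ldots,\ x+p_d(y)\in E\}
\]
has upper Banach density at least $\delta$ is $K$-syndetic. Here $\delta>0$ and $K$ depend only on $s,d,\varepsilon$.
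\end{corollary}

\begin{proof}
Choose a translation invariant mean on $A$ that gives $E$ mass at least $\varepsilon$. View it as an invariant probability measure on the Stone--\v Cech compactification of $A$, and apply Theorem \ref{thm-fields} to the maps $-p_i$.
\end{proof}

\subsection{Discussion}

The strongest statement one could hope for is that, for some $\delta>0$ possibly far below $\beta$, boundedly many translates of $\{C\geq\delta\}$ cover all of $\Gamma$. We do not prove this.

To see what it involves, take $\Gamma=\F_2^m$ and $P(x)=x^{\otimes s}$. The statement would then imply that, for large $m$, every dense family of subsets of $\{1,\ldots,m\}^s$ has two members whose symmetric difference is a non-empty set of the form $S^s$. This is the symmetric difference form of the density polynomial Hales--Jewett conjecture in degree $s$; see \cite{Zel} and \cite[Section 6.2]{BR}.

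The hypothesis in Corollary \ref{cor-synd} is exactly what separates our result from this problem. If $\Gamma$ has an infinite elementary abelian quotient, then any system over that quotient lifts to a system over $\Gamma$. Syndeticity for $\Gamma$ would thus imply syndeticity for an infinite-dimensional vector space over some $\F_p$.

Our proofs use compactness and give no explicit values for $q$ and $K$.

\section{Tools}

All groups are discrete. We make no countability or separability assumptions.

\subsection{Polynomial maps}\label{sec-poly}

For a map $P\colon\Gamma\to N$ between groups and $g,h\in\Gamma$, put
\[
\partial_{g,h}P(\gamma)=P(\gamma)^{-1}P(g\gamma h).
\]
We say that $P$ is \emph{polynomial of degree at most $s$} if any $s+1$ successive operations of this kind turn $P$ into the constant map $1$. This is the two-sided form of Leibman's definition \cite{Lei02}. For abelian groups it is the usual notion, and an $F$-polynomial of degree at most $s$ has degree at most $s$ in this sense.

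Precomposition with a homomorphism does not increase the degree. In particular, given a system over $\Gamma$ and an element $\gamma\in\Gamma$, the sequence $n\mapsto C(\gamma^n)$ is the correlation function of a system over $\Z$.

\begin{lemma}\label{lem-word}
Let $N$ be nilpotent of class at most $c$, let $T_1,\ldots,T_m\colon\Gamma\to N$ be homomorphisms, and let $w$ be a group word in $m$ letters. Then $\gamma\mapsto w(T_1^\gamma,\ldots,T_m^\gamma)$ has degree at most $c$.
\end{lemma}

\begin{proof}
Let $L_0$ be the free product of $N$ with the free group on $x_1,\ldots,x_m$. Let $L_1$ be the normal closure of $N$ in $L_0$, and put $L_{i+1}=[L_1,L_i]$ for $i\geq1$. Substituting $T_j^\gamma$ for $x_j$ turns each $u\in L_0$ into a map $\Gamma\to N$. This map is trivial if $u\in L_{c+1}$.

The operation $\partial_{g,h}$ replaces $u$ by $u^{-1}\sigma(u)$, where $\sigma$ is the automorphism of $L_0$ that fixes $N$ pointwise and sends $x_j$ to $T_j^gx_jT_j^h$. Since $\sigma$ acts trivially on $L_0/L_1$, it fixes every conjugate of an element of $N$ modulo $L_2$. Hence it acts trivially on $L_1/L_2$, and therefore on every $L_i/L_{i+1}$. Thus each operation $\partial_{g,h}$ maps $L_i$ into $L_{i+1}$, and $c+1$ of them give the trivial map.
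\end{proof}

We use three published results from ergodic theory.

\begin{theorem}[Leibman \cite{Lei98}]\label{thm-leibman}
For every system over $\Z$ there is $n\geq1$ with $C(n)>0$.
\end{theorem}

In \cite{Lei98} the sequences are written as products $S_1^{p_1(n)}\cdots S_t^{p_t(n)}$, where the $p_j$ are integer-valued polynomials vanishing at $0$. Every polynomial sequence $P$ in a nilpotent group with $P(0)=1$ has this form; see \cite{Lei02}.

\begin{theorem}[Bergelson--Leibman--McCutcheon \cite{BLM}]\label{thm-BLM}
Let $F$ be a countably infinite field, let $T$ be a measure-preserving action of $F^m$, and let $p_1,\ldots,p_d\colon F\to F^m$ be polynomials without constant term. If $\mu(E)>0$, then
\[
\mu(E\cap T^{p_1(\lambda)}E\cap\cdots\cap T^{p_d(\lambda)}E)>0
\]
for some $\lambda\neq0$.
\end{theorem}

\begin{theorem}[Zorin-Kranich \cite{ZK16}]\label{thm-ZK}
For every system over an amenable group $\Lambda$, the averages of $C$ converge along every left F\o lner net. The limit $M(C)$ does not depend on the net.
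\end{theorem}

\begin{lemma}\label{lem-mean}
In the setting of Theorem \ref{thm-ZK}, every left invariant mean on $\Lambda$ gives $C$ the value $M(C)$. Moreover, $\{C>\delta\}$ is syndetic for every $\delta<M(C)$.
\end{lemma}

\begin{proof}
Fix a left F\o lner net $(\Phi_\kappa)$. For any choice of $g_\kappa\in\Lambda$, the net $(\Phi_\kappa g_\kappa)$ is again left F\o lner. Hence the functions
\[
g\mapsto\frac1{|\Phi_\kappa|}\sum_{h\in\Phi_\kappa}C(hg)
\]
converge to the constant $M(C)$ uniformly on $\Lambda$. A left invariant mean gives each of these functions the same value as $C$, which proves the first claim. For large $\kappa$, every set $\Phi_\kappa g$ meets $\{C>\delta\}$. This says that $\Lambda=\Phi_\kappa^{-1}\{C>\delta\}$.
\end{proof}

\subsection{Roots in nilpotent groups}

The next lemma is a form of a classical fact due to Mal'cev; compare \cite{Bla}.

\begin{lemma}\label{lem-root}
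For all $n,c\geq1$ there are an integer $Q=Q(n,c)\geq1$ and a word $u(x,y)$, in which $x$ has exponent sum $1$, such that
\[
u(x,y)^n=y^Qx^n
\]
holds identically in every nilpotent group $\Gamma$ of class at most $c$. In particular, every element of $\Gamma^{[Q]}$ is an $n$-th power in $\Gamma$.
\end{lemma}

\begin{proof}
Let $L$ be the free nilpotent group of class $c$ on $x,y$, and let $L_\Q$ be its Mal'cev completion, which is uniquely divisible. Mal'cev coordinates identify $L_\Q$ with $\Q^r$ and $L$ with $\Z^r$. In these coordinates, products and rational powers are given by polynomials with rational coefficients \cite{Hall}.

The coordinates of $(y^tx^n)^{1/n}$ are therefore polynomials in $t$ with rational coefficients. At $t=0$ they are the coordinates of $x$, which are integers. They are thus also integers at $t=Q$, where $Q$ is a common denominator of all the coefficients. So $u=(y^Qx^n)^{1/n}$ lies in $L$. Passing to the abelianization shows that $x$ has exponent sum $1$ in $u$.

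Finally, the identity shows that the set of $n$-th powers in $\Gamma$ is stable under left multiplication by every $Q$-th power. This set contains $1$, so it contains $\Gamma^{[Q]}$.
\end{proof}

\subsection{Ultraproducts}

Fix a non-principal ultrafilter $\U$ on $\mathbb N$. We write $\prod_\U A_j$ for the ultraproduct of a sequence of sets, and $\lim_\U a_j$ for the class of a sequence $(a_j)$ in it. Subsets of the form $\prod_\U B_j$ are called \emph{internal}. We use two standard facts.
\begin{itemize}
\item \emph{Countable saturation.} A decreasing sequence of non-empty internal sets has non-empty intersection.
\item \emph{Transfer of coverings.} Suppose that $K$ translates of $\prod_\U R_j$ cover $\prod_\U B_j$ in an ultraproduct of groups. Then $K$ translates of $R_j$ cover $B_j$ for $\U$-almost all $j$. This is an instance of \L o\'s's theorem.
\end{itemize}

\begin{lemma}\label{lem-ultra}
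Suppose that for each $j$ we are given a system over $\Gamma_j$, with correlation function $C_j$. Then there is a system over $\Gamma^*=\prod_\U\Gamma_j$ whose correlation function $C$ satisfies
\[
C(\lim\nolimits_\U\gamma_j)=\lim_{j\to\U}C_j(\gamma_j).
\]
In particular, for every $\delta$ we have $\{C>\delta\}\subset\prod_\U\{C_j\geq\delta\}$.
\end{lemma}

\begin{proof}
Equip $\prod_\U X_j$ with the Loeb measure. The group $\prod_\U N_j$ acts on this space coordinatewise and preserves the measure. Take $E=\prod_\U E_j$, and define the maps $P_i$ coordinatewise. The bounds on the class and on the degree are expressed by identities, so they pass to the ultraproduct. The formula for $C$ is the definition of the Loeb measure on internal sets.
\end{proof}

\subsection{The one-variable threshold}

\begin{lemma}\label{lem-weights}
We have $\beta>0$. For every $\delta<\beta$ there are $w_1,\ldots,w_L\geq0$ with sum $1$ such that every system over $\Z$ satisfies
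\[
\sum_{n=1}^Lw_nC(n)>\delta.
\]
\end{lemma}

\begin{proof}
Let $\mathcal C\subset[0,1]^{\mathbb N}$ be the set of sequences $(C(n))_{n\geq1}$ arising from systems over $\Z$.

The set $\mathcal C$ is closed, and hence compact. Indeed, a pointwise limit of its members is realized by applying Lemma \ref{lem-ultra} and restricting to the diagonal copy of $\Z$. It is also convex: given two systems, let $N_1\times N_2$ act on a weighted disjoint union of the two spaces.

The function $C\mapsto\sup_{n\geq1} C(n)$ is lower semicontinuous, so it attains its infimum $\beta$ on $\mathcal C$. Theorem \ref{thm-leibman} gives $\beta>0$.

Now let $\delta<\beta$. The open sets $\{C\colon C(n)>\delta\}$ cover $\mathcal C$, so those with $n\leq L$ suffice for some $L$. The projection of $\mathcal C$ to the first $L$ coordinates is then a compact convex set disjoint from $(-\infty,\delta]^L$. Separate the two sets strictly by a linear functional. This functional is bounded above on $(-\infty,\delta]^L$, so its coefficients are non-negative. After normalization they are the required weights.
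\end{proof}

The following is the Khintchine form of the Furstenberg--S\'ark\"ozy theorem. We include the standard proof.

\begin{lemma}\label{lem-FS}
For every $s$ we have $\beta(1,s,1,\varepsilon)\geq\varepsilon^2$.
\end{lemma}

\begin{proof}
Here $N$ is abelian, so $P_1(n)=S_1^{\binom n1}\cdots S_s^{\binom ns}$ for commuting transformations $S_j$. Let $\sigma$ be the corresponding spectral measure of $1_E$ on $(\mathbb R/\Z)^s$. Then
\[
C(n)=\int\exp\Big(2\pi i\sum_{j=1}^s\binom nj\theta_j\Big)\,d\sigma(\theta).
\]
Average this over $n=k!\,m$ with $1\leq m\leq L$, let $L\to\infty$, and then let $k\to\infty$. By Weyl's theorem and dominated convergence, the iterated limit is $\sigma((\Q/\Z)^s)$. This is at least $\sigma(\{0\})\geq\mu(E)^2$.
\end{proof}

\section{Proofs of Theorems \ref{thm-main}, \ref{thm-khintchine} and \ref{thm-fields}}

In this section we assume Theorem \ref{thm-key}. Given groups $\Gamma_j$, put
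\[
\Gamma^*_q=\prod\nolimits_\U\Gamma_j^{[q]}.
\]
These are internal subgroups of $\Gamma^*=\prod_\U\Gamma_j$, and the sequence $(\Gamma^*_{k!})_{k\geq1}$ is decreasing.

\begin{lemma}\label{lem-div}
If all $\Gamma_j$ are nilpotent of class at most $c$, then $\Lambda=\bigcap_{q\geq1}\Gamma^*_q$ is a divisible nilpotent group.
\end{lemma}

\begin{proof}
The group $\Gamma^*$ is nilpotent of class at most $c$, and hence so is $\Lambda$. Let $\gamma\in\Lambda$ and $n\geq1$. For each $k$ we have $\gamma\in\Gamma^*_{Q(nk!,c)}$. Applying Lemma \ref{lem-root} in each $\Gamma_j$, we find $x\in\Gamma^*$ with $\gamma=x^{nk!}$. Hence the internal set
\[
\{h\in\Gamma^*_{k!}\colon h^n=\gamma\}
\]
contains $x^{k!}$. These sets decrease with $k$, so by saturation they have a common element. That element is an $n$-th root of $\gamma$ in $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
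The positivity of $\beta$ is part of Lemma \ref{lem-weights}. Suppose that the second assertion fails for some $\delta<\beta$. Then for each $j$ there is a system over a nilpotent group $\Gamma_j$ of class at most $c$ such that no $j$ left translates of $R_j=\{C_j\geq\delta\}$ cover $\Gamma_j^{[j!]}$.

Form the system over $\Gamma^*$ given by Lemma \ref{lem-ultra}, and restrict it to the divisible group $\Lambda$ of Lemma \ref{lem-div}. By Theorem \ref{thm-key}(i), the restricted system has $M(C)\geq\beta>\delta$. Lemma \ref{lem-mean} then provides $\gamma_1,\ldots,\gamma_K\in\Lambda$ such that
\[
\Lambda\subset\bigcup_{i=1}^K\gamma_i\{C>\delta\}\subset\bigcup_{i=1}^K\gamma_iR^*,\qquad\text{where }R^*=\prod\nolimits_\U R_j.
\]
The internal sets $\Gamma^*_{k!}\setminus\bigcup_i\gamma_iR^*$ therefore decrease to the empty set. By saturation, one of them is already empty. For this $k$ and $\U$-almost all $j$, the group $\Gamma_j^{[k!]}$ is covered by $K$ left translates of $R_j$.

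Choose such a $j$ with $j\geq\max(k,K)$. Since $\Gamma_j^{[j!]}\subset\Gamma_j^{[k!]}$, this contradicts the choice of the $j$-th system.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-synd}]
The group $G=\Gamma/\Gamma^{[q]}$ has class at most $c$ and exponent dividing $q$. Its abelianization has order at most $r$, so it is generated by some $t\leq\log_2r$ elements. The $i$-th lower central quotient of $G$ is then generated by $t^i$ elements. Hence
\[
|G|\leq q^{t+t^2+\cdots+t^c},
\]
and we can take $K'$ to be $K$ times this bound.

For an abelian group $H$, multiplication by $p^i$ maps $H/pH$ onto $p^iH/p^{i+1}H$. It follows that
\begin{equation}\label{eq-index}
|H/qH|\leq\prod_{p\mid q}|H/pH|^{v_p(q)},
\end{equation}
where $v_p(q)$ is the exponent of $p$ in $q$. Applying this to the abelianization of $\Gamma$ gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-khintchine}]
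Assume (i), and choose an integer $k>3/\eta$. If $\mu(E)<1/k$, the set in (ii) is all of $H$. Otherwise let $\varepsilon$ be the largest of the numbers $1/k,2/k,\ldots,1$ that does not exceed $\mu(E)$, and put $\delta=\varepsilon^2-\eta/3$. Then
\[
\mu(E)^2-\eta<\delta<\beta(1,s,1,\varepsilon),
\]
where the second inequality is Lemma \ref{lem-FS}. By Theorem \ref{thm-main}, boundedly many translates of the set in (ii) cover $qH$. Only $k$ values of $\varepsilon$ occur, so only finitely many values of $q$ are involved. By (i) and \eqref{eq-index}, the index of $qH$ in $H$ is bounded over $\mathfrak H$. This proves (ii).

For the converse we use an example modelled on the one in \cite{Zel} for $p=2$. Fix a prime $p$ and a quadratic form $\nu$ on $\F_p^2$ that vanishes only at the origin, such as the norm form of $\F_{p^2}$. Let $\Omega$ be the compact group $\operatorname{Hom}(H,\F_p^2)$ with its Haar measure. Let $W$ be the group of continuous functions $\Omega\to\F_p$. It acts on $X=\Omega\times\F_p$ by
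\[
T^w(\omega,t)=(\omega,t+w(\omega)),
\]
and this action preserves the product measure. Put $E=\Omega\times\{0\}$, and define $P\colon H\to W$ by $P(h)(\omega)=\nu(\omega(h))$. Then $P$ has degree at most $2$, and $P(0)=0$.

We have $\mu(E)=1/p$. If $h\in pH$, then $P(h)=0$. If $h\notin pH$, then $\omega(h)$ is uniformly distributed in $\F_p^2$, so
\[
\mu(E\cap T^{P(h)}E)=p^{-3}.
\]
With $\eta=p^{-2}-p^{-3}$, the set in (ii) is therefore exactly $pH$. Covering $H$ requires $|H/pH|$ of its translates. This proves that (ii) implies (i), and it also proves the final assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-fields}]
Suppose that the theorem fails. Then for each $j$ there are a field $F_j$ with at least $j$ elements, and data $V_j,W_j,P_{1,j},\ldots,P_{d,j},T_j,E_j$ as in the statement, for which $\{C_j\geq1/j\}$ is not $j$-syndetic.

The field $F^*=\prod_\U F_j$ is infinite, and $V^*=\prod_\U V_j$ and $W^*=\prod_\U W_j$ are vector spaces over it. An ultraproduct of multilinear maps is multilinear. So the polynomial maps in the system of Lemma \ref{lem-ultra} are $F^*$-polynomials of degree at most $s$.

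By Theorem \ref{thm-key}(ii) and Lemma \ref{lem-mean}, there are $\delta>0$ and $K$ such that $\{C>\delta\}$ is $K$-syndetic in $V^*$. Hence $\{C_j\geq\delta\}$ is $K$-syndetic in $V_j$ for $\U$-almost all $j$. Taking such a $j$ with $j\geq\max(K,1/\delta)$ gives a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm-key}}

A \emph{mean} on a set is a positive normalized linear functional on the bounded functions on that set. We write $m_x(f(x))$ for the value of a mean $m$ at a function $f$.

\subsection{Means compatible with power maps}

Let $\Lambda$ be a nilpotent group with lower central series
\[
\Lambda=\Lambda_1\supset\Lambda_2\supset\cdots\supset\Lambda_{l+1}=\{1\}.
\]
Call a map $\tau\colon\Lambda\to\Lambda$ \emph{triangular} if
\[
\tau(xz)\in\tau(x)\,z\,\Lambda_{i+1}\qquad\text{for all }x\in\Lambda,\ z\in\Lambda_i,\ 1\leq i\leq l.
\]

\begin{lemma}\label{lem-tri}
Triangular maps are bijections, and they generate a solvable group of permutations of $\Lambda$.
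\end{lemma}

\begin{proof}
We use induction on $l$, the case $l=0$ being trivial. A triangular map $\tau$ commutes with translation by the central subgroup $\Lambda_l$. It therefore induces a map on $\Lambda/\Lambda_l$, which is again triangular and hence bijective. Since $\tau$ maps each coset of $\Lambda_l$ bijectively onto a coset, $\tau$ is bijective too.

Let $\mathcal W$ be the group generated by the triangular maps. All its elements commute with translation by $\Lambda_l$. By induction, $\mathcal W$ acts on $\Lambda/\Lambda_l$ through a solvable group. An element of the kernel of this action has the form $x\mapsto x\,\phi(x\Lambda_l)$ for some function $\phi\colon\Lambda/\Lambda_l\to\Lambda_l$. Any two such maps commute, so $\mathcal W$ is solvable.
\end{proof}

\begin{lemma}\label{lem-power}
Let $\Lambda$ be a divisible nilpotent group. There is a mean $m$ on $\Lambda$ such that, for every $n\geq1$, the mean $f\mapsto m_x(f(x^n))$ is left invariant.
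\end{lemma}

\begin{proof}
The group $\mathcal W$ from the preceding proof is solvable, hence amenable. Push a left invariant mean on $\mathcal W$ forward under $\tau\mapsto\tau(1)$. This gives a $\mathcal W$-invariant mean $m$ on $\Lambda$.

Fix $n\geq1$ and $h\in\Lambda$, and let $Q$ and $u$ be given by Lemma \ref{lem-root} for $n$ and the class of $\Lambda$. By divisibility, $h=y^Q$ for some $y\in\Lambda$. Define $\tau(x)=u(x,y)$.

An element $z\in\Lambda_i$ is central modulo $\Lambda_{i+1}$, and $x$ has exponent sum $1$ in $u$. Hence $u(xz,y)\in u(x,y)z\Lambda_{i+1}$, so $\tau$ is triangular. Also $\tau(x)^n=hx^n$ for all $x$. For every bounded function $f$ we conclude that
\[
m_x(f(hx^n))=m_x(f(\tau(x)^n))=m_x(f(x^n)).\qedhere
\]
\end{proof}

\subsection{Divisible groups}

We prove Theorem \ref{thm-key}(i). Let $\delta<\beta$, and let $w_1,\ldots,w_L$ be the weights from Lemma \ref{lem-weights}. For each $x\in\Lambda$, the sequence $n\mapsto C(x^n)$ comes from a system over $\Z$. Therefore
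\begin{equation}\label{eq-pointwise}
\sum_{n=1}^Lw_nC(x^n)>\delta\qquad\text{for every }x\in\Lambda.
\end{equation}
Let $m$ be the mean from Lemma \ref{lem-power}. By Lemma \ref{lem-mean}, we have $m_x(C(x^n))=M(C)$ for every $n\geq1$. Applying $m$ to \eqref{eq-pointwise} gives $M(C)\geq\delta$. Since $\delta<\beta$ was arbitrary, $M(C)\geq\beta$. \qed

\subsection{Vector spaces}

We prove Theorem \ref{thm-key}(ii), writing the groups additively. Choose a countably infinite subfield $F_0\subset F$, and enumerate its non-zero elements as $\lambda_1,\lambda_2,\ldots$. Let $e_{ij}$, for $1\leq i\leq d$ and $1\leq j\leq s$, be a basis of $F_0^{ds}$, and put
\[
p_i(\lambda)=\sum_{j=1}^s\lambda^je_{ij}.
\]

We claim that there is $L\geq1$ such that, for every measure-preserving action $S$ of $F_0^{ds}$ on a probability space $(Y,\nu)$ and every set $B$ with $\nu(B)\geq\varepsilon$,
\begin{equation}\label{eq-field}
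\sum_{n=1}^L\nu(B\cap S^{p_1(\lambda_n)}B\cap\cdots\cap S^{p_d(\lambda_n)}B)\geq\frac1L.
\end{equation}
Otherwise, take a counterexample for each $L$, apply Lemma \ref{lem-ultra}, and restrict to the diagonal copy of $F_0^{ds}$. This produces an action and a set of measure at least $\varepsilon$ for which the intersection is null for every $\lambda\neq0$. That contradicts Theorem \ref{thm-BLM}, and the claim follows.

Now write $P_i(v)=\sum_{j=1}^sM_{ij}(v,\ldots,v)$ with $F$-multilinear maps $M_{ij}$. For fixed $v\in\Lambda$, consider the $F_0$-linear map $F_0^{ds}\to N$ that sends $e_{ij}$ to $M_{ij}(v,\ldots,v)$. It sends $p_i(\lambda)$ to $P_i(\lambda v)$. Composing it with the action of $N$ and applying \eqref{eq-field}, we obtain
\[
\sum_{n=1}^LC(\lambda_nv)\geq\frac1L\qquad\text{for every }v\in\Lambda.
\]
Multiplication by $\lambda_n$ is an automorphism of $\Lambda$, so it maps F\o lner nets to F\o lner nets. By Theorem \ref{thm-ZK}, the averages of $v\mapsto C(\lambda_nv)$ therefore converge to $M(C)$ for each $n$. Averaging the last inequality gives $M(C)\geq L^{-2}>0$. \qed

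\begin{thebibliography}{99}

\bibitem{BHMP} V. Bergelson, B. Host, R. McCutcheon, F. Parreau, \emph{Aspects of uniformity in recurrence}, Colloq. Math. 84/85 (2000).

\bibitem{BL} V. Bergelson, A. Leibman, \emph{Polynomial extensions of van der Waerden's and Szemer\'edi's theorems}, J. Amer. Math. Soc. 9 (1996).

\bibitem{BLM} V. Bergelson, A. Leibman, R. McCutcheon, \emph{Polynomial Szemer\'edi theorems for countable modules over integral domains and finite fields}, J. Anal. Math. 95 (2005).

\bibitem{BM} V. Bergelson, R. McCutcheon, \emph{An ergodic IP polynomial Szemer\'edi theorem}, Mem. Amer. Math. Soc. 146 (2000).

\bibitem{BMo} V. Bergelson, J. Moreira, \emph{Ergodic theorem involving additive and multiplicative actions of a field and $\{x+y,xy\}$ patterns}, Ergodic Theory Dynam. Systems 37 (2017).

\bibitem{BR} V. Bergelson, F. K. Richter, \emph{Van der Waerden's theorem on arithmetic progressions -- a survey of some historical and modern developments}, arXiv:2603.25922.

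\bibitem{Bla} N. Blackburn, \emph{Conjugacy in nilpotent groups}, Proc. Amer. Math. Soc. 16 (1965).

\bibitem{Hall} P. Hall, \emph{The Edmonton notes on nilpotent groups}, Queen Mary College Mathematics Notes, 1969.

\bibitem{JP} A. Jamneshan, M. Pan, \emph{Uniform syndeticity in multiple recurrence}, arXiv:2208.02833.

\bibitem{Lei98} A. Leibman, \emph{Multiple recurrence theorem for measure preserving actions of a nilpotent group}, Geom. Funct. Anal. 8 (1998).

\bibitem{Lei02} A. Leibman, \emph{Polynomial mappings of groups}, Israel J. Math. 129 (2002).

\bibitem{Var} P. Varnavides, \emph{On certain sets of positive density}, J. London Math. Soc. 34 (1959).

\bibitem{Wal} M. Walsh, \emph{Norm convergence of nilpotent ergodic averages}, Ann. of Math. 175 (2012).

\bibitem{Zel} R. Zelada, \emph{Polynomial maps which are not good for nice recurrence and applications}, arXiv:2607.27582.

\bibitem{ZK14} P. Zorin-Kranich, \emph{A nilpotent IP polynomial multiple recurrence theorem}, J. Anal. Math. 123 (2014).

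\bibitem{ZK16} P. Zorin-Kranich, \emph{Norm convergence of multiple ergodic averages on amenable groups}, J. Anal. Math. 130 (2016).

\end{thebibliography}

\end{document}
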